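\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\vp}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\step}[1]{\par\smallskip\noindent\textit{#1}}
\allowdisplaybreaks

\begin{document}
\title{\bf Recovery of arbitrary transition fronts of monotone bistable
reaction-diffusion systems behind an obstacle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
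We study how a front of arbitrary shape passes a compact obstacle in $\R^N$, $N\ge2$, for monotone bistable reaction-diffusion systems. We first show that every front of the whole space generates exactly one front of the exterior domain, and that all fronts of the exterior domain arise in this way. We then prove that every front is recovered, without any shift, behind every obstacle, whether or not the propagation is complete. Every nonplanar front is recovered exponentially fast. Planar fronts are recovered at an algebraic rate, which is $t^{-(N-1)/2}$ if the diffusion coefficients are equal, or if the reaction is irreducible and of class $C^{1,\beta}$. For scalar equations this rate is optimal for every nonempty obstacle. The results are applied to the Lotka-Volterra competition-diffusion system.
\end{abstract}

\section{Introduction}
We consider the reaction-diffusion system
\begin{equation}\label{eq}
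\begin{cases}
u_t=D\Delta u+F(u),&t\in\R,\ x\in\Omega=\R^N\setminus K,\\
\nu\cdot\nabla u=\bm0,&t\in\R,\ x\in\p\Omega,
\end{cases}
\end{equation}
for $u=(u_1,\dots,u_m)$, where $N\ge2$ and $m\ge1$. The obstacle $K$ is compact and smooth, possibly empty. The set $\Omega$ is connected and $\nu$ is its outward unit normal.

We write $\bm0=(0,\dots,0)$ and $\bm1=(1,\dots,1)$. Inequalities, positive parts and minima of vectors are taken componentwise, and $\ll$ means strict inequality in all components. The symbol $|\cdot|$ is the maximum norm on $\R^m$ and the Euclidean norm on $\R^N$. All solutions are classical and take values in the cube $[\bm0,\bm1]$. Our standing assumptions are the following.
\begin{itemize}
\item[(H1)] $D={\rm diag}(D_1,\dots,D_m)$ with $0<\underline D=\min_iD_i\le\max_iD_i=\ov D$.
\item[(H2)] $F\in C^1([\bm0,\bm1],\R^m)$ and $\p F_i/\p u_j\ge0$ for $i\ne j$.
\item[(H3)] $F(\bm0)=F(\bm1)=\bm0$, and the eigenvalues of $F'(\bm0)$ and $F'(\bm1)$ have negative real parts.
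\item[(H4)] There are $c>0$ and $\Phi:\R\to[\bm0,\bm1]$ such that
\[
D\Phi''-c\Phi'+F(\Phi)=\bm0,\qquad\Phi'\gg\bm0,\qquad\Phi(-\infty)=\bm0,\quad\Phi(+\infty)=\bm1.
\]
\end{itemize}
These are the hypotheses of Yan and Sheng \cite{YS1} with three of them left out: the existence of Perron-Frobenius directions at $\bm0$ and $\bm1$ (which is automatic), the uniqueness of $\Phi$, and the size and sign conditions on $\Phi''$.

In $\R^N$ the planar fronts $\Phi(x\cdot e+ct)$ are only the simplest members of a large family. Scalar bistable equations have V-shaped, conical and pyramidal traveling fronts \cite{HMR2,NT,T}, as well as fronts whose shape changes in time \cite{GW,H}. For systems see \cite{SW,Wz}. All of them are transition fronts in the sense of Berestycki and Hamel \cite{BH}. In the scalar case, transition fronts are monotone in time \cite{GH}, and K.~Wang \cite{Wk} showed that their level sets are Lipschitz graphs in the time direction, governed at large scales by an eikonal equation.

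The interaction with an obstacle was first studied by Berestycki, Hamel and Matano \cite{BHM}, for planar fronts of the scalar equation. They constructed the entire solution emanating from the front and showed that it converges locally to a steady state $u_\infty$. They also showed that the planar front is recovered far behind the obstacle. The propagation is called \emph{complete} if $u_\infty\equiv1$, and it is not complete for some obstacles. Guo, Hamel and Sheng \cite{GHS} determined the mean speed of transition fronts in exterior domains. Guo and Monobe \cite{GM} constructed an entire solution emanating from any transition front of the scalar equation. They proved recovery for V-shaped fronts in the plane under complete propagation, leaving the general case open. For system \eqref{eq}, Yan and Sheng treated planar fronts \cite{YS1} and V-shaped fronts in the plane \cite{YS2}. In both papers recovery is proved under complete propagation and without a rate.

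Here we prove recovery for \emph{every} front and \emph{every} obstacle, with rates. To our knowledge this is new even for $m=1$ and convex $K$. The barriers used in the papers above depend on the explicit shape of the front, so a different method is needed. We normalize the linearization around a front $V$ by $V_t$, which is Doob's $h$-transform, and obtain a Markov process. The invariance of the system under translations and rotations provides martingales for this process. They imply that perturbations of $V$ travel with speed at most $c$, whereas a nonplanar front moves away from every fixed point with a speed strictly larger than $c$. A nonplanar front therefore outruns the disturbance created by the obstacle.

To state the results, we need the stationary problem
\begin{equation}\label{stat}
D\Delta p+F(p)=\bm0\ \text{ in }\Omega,\qquad\nu\cdot\nabla p=\bm0\ \text{ on }\p\Omega,\qquad p(x)\to\bm1\ \text{ as }|x|\to+\infty,
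\end{equation}
and two definitions. We denote by $d_\Omega$ the geodesic distance in $\Omega$. It differs from the Euclidean distance by a bounded amount.

\begin{defi}[\cite{BH}]\label{d1}
Let $p$ solve \eqref{stat}. An entire solution $u$ of \eqref{eq} is a transition front connecting $\bm0$ and $p$ if, for each $t$, the domain $\Omega$ is the disjoint union of two nonempty open sets $\Omega_t^\pm$ and their common relative boundary $\Gamma_t$, with the following properties.
\begin{itemize}
\item[\rm(a)] $\Gamma_t$ is contained in a bounded number of rotated continuous graphs.
\item[\rm(b)] For every $M$ there is $r$ such that, for all $t$ and $x\in\Gamma_t$, there are $y^\pm\in\Omega_t^\pm$ with $d_\Omega(x,y^\pm)\le r$ and $d_\Omega(y^\pm,\Gamma_t)\ge M$.
\item[\rm(c)] $u\to\bm0$ in $\Omega_t^-$ and $u-p\to\bm0$ in $\Omega_t^+$ as $d_\Omega(x,\Gamma_t)\to+\infty$, uniformly in $t$.
\end{itemize}
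\end{defi}

\begin{defi}\label{d2}
An entire solution $u$ of \eqref{eq} is a front in $\Omega$ if there is a Lipschitz function $\tau:\R^N\to\R$, called an arrival time, such that, uniformly,
\[
u(t,x)\to\bm0\ \text{ as }t-\tau(x)\to-\infty,\qquad
u(t,x)\to\bm1\ \text{ as }\min\big(t-\tau(x),{\rm dist}(x,K)\big)\to+\infty.
\]
Here ${\rm dist}(x,\emptyset)=+\infty$. A front in $\R^N$ is planar if it is a function of $x\cdot e+ct$ for some unit vector $e$.
\end{defi}

Every transition front is a front (Lemma \ref{BHfront}), so all our results apply to transition fronts. The first one identifies the fronts in $\Omega$ with those in $\R^N$.

\begin{theo}\label{t1}
For every front $V$ in $\R^N$ there is a unique entire solution $u_V$ of \eqref{eq} such that
\[
u_V(t,x)-V(t,x)\to\bm0\quad\text{uniformly in }x\in\ov\Omega\text{ as }t\to-\infty.
\]
It satisfies $\bm0\ll u_V\ll\bm1$ and $\p_tu_V\gg\bm0$, and it is a front with the same arrival time as $V$. The map $V\mapsto u_V$ is a bijection from the fronts in $\R^N$ onto the fronts in $\Omega$. As $t\to+\infty$, $u_V$ converges locally uniformly to the smallest solution $u_\infty$ of \eqref{stat}. In particular, the limit does not depend on $V$.
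\end{theo}

The second theorem is our main result.

\begin{theo}\label{t2}
Let $K$ be any obstacle and $V$ any front in $\R^N$. There are $C,\gamma>0$ such that
\begin{equation}\label{rate}
|u_V(t,x)-V(t,x)|\le C\big(e^{-\gamma|x|}+\rho(t)\big)\quad\text{for }t\ge1,\ x\in\ov\Omega,
\end{equation}
where $\rho$ is as follows.
\begin{itemize}
\item[\rm(i)] If $V$ is not planar, then $\rho(t)=e^{-\gamma t}$.
\item[\rm(ii)] If $V$ is planar, then $\rho(t)=t^{-\alpha}$ with $\alpha=(N-1)\underline D/(2\ov D)$. One can take $\alpha=(N-1)/2$ if $F'$ is H\"older continuous and the matrix $F'(V(t,x))$ is irreducible at some point $(t,x)$.
\end{itemize}
Moreover,
\begin{align}
u_V(t,x)-V(t,x)-\big(u_\infty(x)-\bm1\big)&\to\bm0\quad\text{uniformly in }x\in\ov\Omega\text{ as }t\to+\infty,\label{lim1}\\
u_V(t,x)-V(t,x)&\to\bm0\quad\text{uniformly in }t\in\R\text{ as }|x|\to+\infty.\label{lim2}
\end{align}
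If $u_\infty\equiv\bm1$, then the term $e^{-\gamma|x|}$ can be dropped from \eqref{rate}.
\end{theo}

\begin{rem}
For $V=\Phi(x_1+ct)$ and $u_\infty\equiv\bm1$, the limits \eqref{lim1} and \eqref{lim2} are \cite[Theorem 1.3]{YS1}. If $V$ is a transition front, then $u_V$ is a transition front connecting $\bm0$ and $u_\infty$, with the sets $\Omega_t^\pm\cap\Omega$; see the end of Section \ref{s3}. The proof of \eqref{rate} does not use the boundary condition. It also shows that every front in $\R^N$ attracts its exponentially localized perturbations of any size (Proposition \ref{cauchy}). For earlier rates in the whole space, see \cite{Ka,MNT} for planar fronts and \cite{HMR1} for conical flames in the plane.
\end{rem}

The last theorem shows that the two cases of Theorem \ref{t2} are really different. We prove no such lower bound for a general system.

\begin{theo}\label{t3}
Let $m=1$, let $K\ne\emptyset$ and let $V$ be planar. Then \eqref{rate} fails for all $C,\gamma>0$ and every $\rho(t)=o(t^{-(N-1)/2})$. Hence a front of a scalar equation is recovered exponentially fast behind $K$ if and only if it is not planar.
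\end{theo}

Section \ref{s2} collects comparison and spreading lemmas and the basic properties of fronts. Theorem \ref{t1} is proved in Section \ref{s3}. Section \ref{s4} contains the analysis of the linearized system. Theorems \ref{t2} and \ref{t3} are proved in Section \ref{s5}, and Section \ref{s6} gives the application to competing species.

\section{Preliminaries}\label{s2}
The letters $C$, $\gamma$ and $\kappa$ denote positive constants that may change from line to line. We write $B_r=B(0,r)$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. Fix $L\ge N$ with $K\subset B_L$, and a smooth function $\chi:\R^N\to[0,1]$ equal to $0$ in $B_L$ and to $1$ outside $B_{L+1}$. By parabolic estimates, the derivatives $u_t$, $\nabla u$ and $\nabla^2u$ of an entire solution are bounded and uniformly H\"older continuous. Put
\[
\cN[U]=U_t-D\Delta U-F(U),\qquad\cL_UW=W_t-D\Delta W-F'(U)W.
\]
Let $\Lambda$ be the maximum of the operator norm of $F'$, and let $\omega$ be its modulus of continuity.

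Our barriers may leave the cube, so we use the comparison principle in the following form.

\begin{lem}\label{comp}
Let $G=(t_0,t_1]\times\mathcal O$ with $\mathcal O\subset\Omega$ open, and let $u$ be a solution in $G$. Let $U:\ov G\to[\bm0,\bm1]$ and $W:\ov G\to\R^m$ be bounded and of class $C^{1,2}$. Fix a sign and assume that
\begin{equation}\label{crit0}
\pm\cN[U]+\cL_UW\ge\omega(|W|)|W|\,\bm1\quad\text{in }G.
\end{equation}
If $\pm(u-U)\le W$ on the parabolic boundary of $G$, then $\pm(u-U)\le W$ in $G$. On $\p K$, the boundary inequality may be replaced by the Neumann condition for $u$, $U$ and $W$.
\end{lem}
\begin{proof}
The substitution $u\mapsto\bm1-u$ exchanges the signs, so we take the sign $+$. Let $z=u-U-W$ and let $v$ be the projection of $U+W$ on the cube. Then $|v-U|\le|W|$. For each $j$, both $u_j-v_j$ and $v_j-U_j-W_j$ lie between $0$ and $z_j$. At a point where $z_i>0$, (H2) therefore gives
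\begin{align*}
F_i(u)&\le F_i(v)+\Lambda|z_+|\le F_i(U)+\big(F'(U)(v-U)\big)_i+\omega(|W|)|W|+\Lambda|z_+|\\
&\le F_i(U)+\big(F'(U)W\big)_i+\omega(|W|)|W|+2\Lambda|z_+|.
\end{align*}
Thus $\p_tz_i-D_i\Delta z_i\le2\Lambda|z_+|$ where $z_i>0$. The scalar maximum principle and Gronwall's inequality give $z_+=\bm0$.
\end{proof}

The difference of two solutions solves a linear cooperative system whose matrix has norm at most $\Lambda$. Hence, if $u$ and $v$ solve the differential equations for $t\ge s$ and $|x|\ge r$, then in this region
\begin{equation}\label{crude}
|u-v|(t,x)\le e^{C_1(t-s)}\Big(\sup_{|y|\ge r}|u-v|(s,y)+e^{r-|x|}\Big),\qquad C_1=\Lambda+\ov D.
\end{equation}

By (H2) and (H3), the vector $-F'(\bm0)^{-1}\bm1=\int_0^\infty e^{tF'(\bm0)}\bm1\,dt$ is positive, and the same is true at $\bm1$. So there are vectors $R_0,R_1\ge\bm1$ and numbers $\eta\in(0,1)$, $\delta_0\in(0,1/4)$ with
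\begin{equation}\label{stable}
F'(u)R_0\le-4\eta R_0\ \text{ if }|u|\le\delta_0,\qquad F'(u)R_1\le-4\eta R_1\ \text{ if }|\bm1-u|\le\delta_0.
\end{equation}
As in \cite{Wz,YS1}, we interpolate between these vectors in order to build barriers of Fife-McLeod type \cite{FM}. Let $Q$ be a smooth map on the cube with $\bm1\le Q\le q\bm1$, equal to $R_0$ for $|u|\le\delta_0$ and to $R_1$ for $|\bm1-u|\le\delta_0$. Set $\vartheta(u)=0$ if $\min(|u|,|\bm1-u|)<\delta_0$, and $\vartheta(u)=1$ otherwise. Let $g>0$ be a scalar function with
\begin{equation}\label{adm}
|g_t|+|\nabla g|+\ov D|\Delta g|\le\eta g.
\end{equation}
Since $Q(U)$ is locally constant where $\vartheta(U)=0$, \eqref{stable} yields
\begin{equation}\label{LQ}
\cL_U[gQ(U)]\ge g\big(3\eta-A\vartheta(U)\big)\bm1.
\end{equation}
The constant $A$ depends on $U$ only through a bound for $U_t$, $\nabla U$ and $\Delta U$. In every application below, this bound is independent of the parameters chosen after $A$.

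Fix $\delta_1>0$ with $2q\,\omega(2q\delta_1)\le\eta$. We call $g$ \emph{admissible} if $0<g\le\delta_1$ and \eqref{adm} holds. By \eqref{LQ}, Lemma \ref{comp} applies with $W=gQ(U)$ whenever $g$ is admissible and
\begin{equation}\label{crit}
\pm\cN[U]\ge g\big(A\vartheta(U)-2\eta\big)\bm1.
\end{equation}

\begin{lem}\label{decay}
If $u$ solves \eqref{eq} in $[t_0-r,t_0]\times(\ov\Omega\cap B(x_0,r))$ and $|u|\le\delta_0$ there, then $|u(t_0,x_0)|\le Ce^{-\gamma r}$. The same holds for $\bm1-u$. The constants do not depend on $u$, $t_0$, $x_0$ and $r$.
\end{lem}
\begin{proof}
The function $u$ solves a linear cooperative system whose matrix $\ov A$ satisfies $\ov AR_0\le-4\eta R_0$. Let $d(x)=\chi(x)\langle x-x_0\rangle+(1-\chi(x))\langle x_0\rangle$. This function is constant near $K$, its derivatives are bounded independently of $x_0$, and it differs from $|x-x_0|$ by at most $L+2$. For small $\gamma$, the function
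$\big(e^{-\eta(t-t_0+r)}+e^{\gamma(d(x)-r+L+2)}\big)R_0$
is a supersolution, and it dominates $u$. For $\bm1-u$ use $R_1$.
\end{proof}

The next two lemmas are versions of the spreading lemmas of \cite{BHM,H,YS1}. They require no assumption on $\Phi''$.

\begin{lem}\label{spread}
Let $0<c'<c$. For every small $\vp>0$ there is $R>0$ with the following property, for all $T>0$. If $u$ solves the differential equations in $[0,T]\times B_{2R+c'T}$ and $|\bm1-u(0,\cdot)|\le\vp$ in $B_{2R}$, then $|\bm1-u(t,x)|\le2q\vp$ for $|x|\le c't$, $0\le t\le T$.
\end{lem}
\begin{proof}
Take $g=\vp$ and $U=\Phi(\xi)$ with $\xi=c't+R-\langle x\rangle$. Then
\[
-\cN[U]=(c-c')\Phi'(\xi)-D\big(\Phi'(\xi)\Delta\langle x\rangle+\Phi''(\xi)\langle x\rangle^{-2}\big).
\]
The first term is at least $A\vp\vartheta(U)\bm1$ if $\vp$ is small. The second tends to $\bm0$ uniformly as $R\to\infty$, because either $\langle x\rangle\ge R/2$ or $\xi\ge R/2$. So \eqref{crit} holds with the sign $-$ for large $R$. We also require $|\Phi(-R)|\le\vp$ and $|\bm1-\Phi(R-1)|\le\vp$. Then $U-u\le\vp\bm1$ on the parabolic boundary. Hence $u\ge U-q\vp\bm1$, and the claim follows.
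\end{proof}

\begin{lem}\label{seed}
There are positive constants $\vp_0,r_0,L_0,C_0,C,\gamma$ with the following property. Call $(s,y)$ a seed of $u$ if $|y|\ge L_0$ and $|\bm1-u(s,\cdot)|\le\vp_0$ in $B(y,r_0)$. If $u$ solves the differential equations for $t\ge s$, $|x|\ge L$, and $(s,y)$ is a seed, then
\begin{equation}\label{seedest}
|\bm1-u(t,x)|\le C\big(e^{-\gamma|x|}+e^{-\gamma(t-s-C_0|x-y|)}\big).
\end{equation}
For solutions in the whole of $\R^N$, the term $e^{-\gamma|x|}$ can be omitted.
\end{lem}
\begin{proof}
Apply Lemma \ref{spread} with $c'=c/2$ and a small $\vp_0\le\delta_0/(2q)$, and let $r_0=2R$. Take $T$ large and $L_0=L+r_0+cT+1$. By Lemmas \ref{spread} and \ref{decay}, the point $(t,x)$ is again a seed if $|x|\ge L_0$, $|x-y|\le1$ and $T\le t-s\le2T$. Any two points $x,y\notin B_{L_0}$ are joined outside $B_{L_0}$ by a path of length at most $\pi|x-y|$. By iteration, $(t,x)$ is a seed whenever $|x|\ge L_0$ and $t\ge s+C_0(1+|x-y|)$, where $C_0=\pi T$. Now Lemma \ref{decay} gives \eqref{seedest}. In the whole space the restriction $|x|\ge L_0$ is not needed.
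\end{proof}

\begin{lem}\label{BHfront}
Every transition front is a front.
\end{lem}
\begin{proof}
Let $\vp>0$. If $|u(t,x)|>\vp$, then by (c) the point $x$ lies in $\ov{\Omega_t^+}$ or within a bounded distance of $\Gamma_t$. By (b), (c) and the limit in \eqref{stat}, there is then a seed $(t,y)$ with $|x-y|\le C_\vp$. In particular, seeds exist. Define
\[
\tau(x)=\inf\{s+C_0|x-y|:\ (s,y)\text{ is a seed of }u\}.
\]
If $\tau\equiv-\infty$, then \eqref{seedest} gives $|\bm1-u|\le Ce^{-\gamma|x|}$ for all $t$, contrary to (b) and (c). So $\tau$ is finite and Lipschitz. The second limit in Definition \ref{d2} follows from \eqref{seedest}. The first holds because $|u(t,x)|>\vp$ implies $t-\tau(x)\ge-C_0C_\vp$.
\end{proof}

Let $u$ be a front in $\Omega$. From now on we write $\ell=t-\tau(x)$. Lemma \ref{decay} gives
\begin{equation}\label{tails}
|u|\le Ce^{\gamma\ell},\qquad|\bm1-u|\le C\big(e^{-\gamma\ell}+e^{-\gamma\,{\rm dist}(x,K)}\big).
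\end{equation}
If $\tau$ were bounded below, the same lemma with $r\to\infty$ would give $u\equiv\bm0$. Hence $\inf\tau=-\infty$. At every time, $u$ is therefore as close to $\bm1$ as we wish on arbitrarily large and distant balls. By the strong maximum principle and the Hopf lemma, $\bm0\ll u\ll\bm1$.

We shall often use the following compactness property. Suppose that $\ell(t_n,x_n)$ is bounded, and that $K=\emptyset$ or $|x_n|\to\infty$. Then a subsequence of $u(t_n+\cdot,x_n+\cdot)$ converges in $C^{1,2}_{loc}$ to a front in $\R^N$, with arrival time $\lim(\tau(x_n+\cdot)-t_n)$.

The last lemma is proved by the sliding method; compare \cite{BH,GH,Wk}.

\begin{lem}\label{cone}
Let $V$ be a front in $\R^N$. Then $\p_tV_i>0$ and $c|\nabla V_i|\le\p_tV_i$ for each $i$. For every $M$, the functions $V_i$, $1-V_i$ and $\p_tV_i$ have a positive lower bound on $\{|\ell|\le M\}$.
\end{lem}
\begin{proof}
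The lower bounds for $V_i$ and $1-V_i$ follow from compactness. By Lemma \ref{spread}, for each $c'<c$ there is $C$ such that $\tau(x')\le\tau(x)+|x'-x|/c'+C$ for all $x,x'$. Fix $y$ with $|y|<c$ and let $V^s(t,x)=V(t+s,x+sy)$. For some $b>0$ we then have
\begin{equation}\label{ells}
\ell(t+s,x+sy)\ge\ell(t,x)+bs-C\quad\text{for all }s\ge0.
\end{equation}
Choose $M$ such that $|V|\le\delta_0$ on $\{\ell\le-M\}$, and $|\bm1-V^s|\le\delta_0$ on $\{\ell\ge M\}$ for all $s\ge0$.

If $V^s\ge V$ on the strip $\{|\ell|\le M\}$, then $V^s\ge V$ everywhere. Indeed, let $w=(V-V^s)_+$. Where $w_i>0$,
\[
\p_tw_i-D_i\Delta w_i\le F_i(V)-F_i(\min(V,V^s))=(\ov Aw)_i,
\]
with a cooperative matrix $\ov A$ satisfying the first inequality of \eqref{stable} on $\{\ell<-M\}$ and the second on $\{\ell>M\}$. Thus $w\le e^{-\eta(t-t_0)}R_j$ in these regions for $t\ge t_0$, with $j=0$ and $j=1$ respectively. Let $t_0\to-\infty$.

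By \eqref{ells}, $V^s\ge V$ for all large $s$. Let $s_*\ge0$ be the least number such that this holds for all $s\ge s_*$, and suppose that $s_*>0$. Then $V_i^{s_*}-V_i$ has infimum $0$ on the strip for some $i$, since otherwise $s_*$ could be decreased. So there is a limit front $\tilde V$ with $\tilde V^{s_*}\ge\tilde V$ and $\tilde V_i^{s_*}(0,0)=\tilde V_i(0,0)$. The strong maximum principle gives $\tilde V_i^{s_*}=\tilde V_i$ for $t\le0$. By \eqref{ells}, it follows that $\tilde V_i(0,0)=\tilde V_i(-ns_*,-ns_*y)\to0$, which is impossible.

Therefore $s_*=0$, and $V_t+y\cdot\nabla V\ge\bm0$ whenever $|y|<c$. If $\p_tV_i$ vanished at some point, it would vanish at all earlier times, and so would $V_i$. Hence $\p_tV_i>0$. Its lower bound follows from compactness.
\end{proof}

\section{Entire solution emanating from a front}\label{s3}
In this section we prove Theorem \ref{t1}. To treat both directions of the bijection at once, we let $\Omega$ and $\Omega'$ be two exterior domains whose obstacles, possibly empty, lie in $B_L$. Let $u$ be a front in $\Omega$, and extend $\chi u$ by $\bm0$ to $B_L$. By Lemma \ref{cone} and compactness, for every $M$ there are $\kappa_M,L_M>0$ with
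\begin{equation}\label{steep}
u_t\ge\kappa_M\bm1\quad\text{if }|\ell|\le M\text{ and }|x|\ge L_M.
\end{equation}

\begin{lem}\label{past}
Let $U:(-\infty,0]\times\ov{\Omega'}\to[\bm0,\bm1]$ satisfy the Neumann condition and have bounded, uniformly continuous derivatives $U_t,\nabla U,\nabla^2U$. Assume that $U-\chi u\to\bm0$ uniformly as $t\to-\infty$, and that $|\cN[U]|\le ae^{\gamma t}$ with $a\ge0$ and $0<\gamma\le\eta$. Then there are $T<0$, $\vp_1>0$ and $C$ such that, for $s\le T$, $0<\vp\le\vp_1$ and every solution $v$ in $\Omega'$,
\[
\pm(v-U)(s,\cdot)\le\vp\bm1\quad\Longrightarrow\quad\pm(v-U)(t,\cdot)\le C(\vp+ae^{\gamma t})\bm1\ \text{ for }s\le t\le T.
\]
\end{lem}
\begin{proof}
By uniform continuity, $U_t-\chi u_t\to\bm0$ uniformly as $t\to-\infty$. For very negative $t$, the points with $\ell\ge-M$ are far from the obstacles. So, by \eqref{tails} and parabolic estimates, $u_t$ is small and $\vartheta(U)=0$ where $|\ell|$ is large. Together with \eqref{steep}, this gives $\kappa>0$ such that
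\begin{equation}\label{almost}
U_t\ge\big(\kappa\vartheta(U)-o(1)\big)\bm1\quad\text{uniformly as }t\to-\infty.
\end{equation}
Define
\[
g(t)=\vp e^{-\eta(t-s)}+3a\eta^{-1}e^{\gamma t},\qquad\sigma(t)=A\kappa^{-1}\int_s^tg,\qquad U^\pm(t,x)=U(t\pm\sigma(t),x).
\]
If $\vp_1$ is small and $T$ is very negative, then $g$ is admissible, $\sigma\le1$ and $\sigma'\le1$ on $[s,T]$. Moreover,
\[
\pm\cN[U^\pm]\ge\sigma'U_t(t\pm\sigma,x)-ae^{\gamma(t+1)}\bm1\ge g\big(A\vartheta(U^\pm)-2\eta\big)\bm1.
\]
This is \eqref{crit}. Hence $\pm(v-U^\pm)\le qg\bm1$, and the claim follows since $U_t$ is bounded.
\end{proof}

Take $a=0$, and let $s\to-\infty$ and then $\vp\to0$. We obtain an ordering principle. If $U$ and $v$ are entire solutions in $\Omega'$ and $U-\chi u\to\bm0$ uniformly as $t\to-\infty$, then
\begin{equation}\label{order}
\big(\pm(v-U)\big)_+\to\bm0\text{ uniformly as }t\to-\infty\quad\Longrightarrow\quad\pm(v-U)\le\bm0\text{ in }\R\times\ov{\Omega'}.
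\end{equation}
By \eqref{almost}, this applies to $\Omega'=\Omega$, $U=u$ and $v=u(\cdot-\sigma,\cdot)$ with $\sigma>0$. Thus $u_t\ge\bm0$. As in Lemma \ref{cone}, it follows that \emph{every front in $\Omega$ satisfies $u_t\gg\bm0$}.

\begin{lem}\label{trap}
Let $v$ solve the differential equations for $t\ge0$, $|x|\ge L$, and assume that $v(0,x)-u(0,x)\to\bm0$ as $|x|\to\infty$. For every $\vp>0$ there are $R,t_0,\sigma>0$ such that
\[
u(t-\sigma,x)-\vp\bm1\le v(t,x)\le u(t+\sigma,x)+\vp\bm1\quad\text{for }t\ge t_0,\ |x|\ge R.
\]
\end{lem}
\begin{proof}
Let $\vp$ be small. The function $v$ has a seed. By \eqref{seedest}, \eqref{tails} and \eqref{steep}, we can choose $R$ and then $t_0$ with the following properties. For $|x|\ge R$ we have $|\bm1-u(+\infty,x)|\le\vp/2$. For $|x|\ge R$, the equality $\vartheta(u)=1$ implies $|\ell|\le M$ and $u_t\ge\kappa\bm1$, where $M$ and $\kappa$ do not depend on $\vp$. Finally, $|\bm1-u|\le\vp$ and $|\bm1-v|\le\vp$ on $[t_0,\infty)\times\p B_R$.

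By \eqref{crude}, $|u-v|(t_0,x)\le\vp$ for $|x|\ge R'$, with some $R'>R$. Take $\sigma_0>0$ so large that $|u(t_0-\sigma_0,x)|\le\vp$ and $|\bm1-u(t_0+\sigma_0,x)|\le\vp$ for $R\le|x|\le R'$. The function
\[
g=\vp\big(e^{-\gamma(t-t_0)}+e^{-\gamma(|x|-R)}\big)
\]
is admissible in $G=\{t>t_0,\ |x|>R\}$ if $\gamma$ is small. Let $U^\pm=u(t\pm\sigma(t),x)$, where $\sigma(t_0)=\sigma_0$ and $0\le\sigma'\le1/2$. Since $u_t\ge\bm0$, we have $\pm(v-U^\pm)\le g\bm1$ on the parabolic boundary of $G$.

Where $\vartheta(U^\pm)=1$, we have $\tau(x)\ge t_0-\sigma_0-M+(t-t_0)/2$. As $\tau$ is Lipschitz, $g\le2\vp\min(1,A_1e^{-\gamma_1(t-t_0)})$ at such points, where $A_1,\gamma_1>0$ do not depend on the choice of $\sigma'$. Now choose
\[
\sigma'(t)=2A\kappa^{-1}\vp\min\big(1,A_1e^{-\gamma_1(t-t_0)}\big)\le1/2.
\]
Then $\sigma$ is bounded and $\pm\cN[U^\pm]=\sigma'u_t\ge Ag\vartheta(U^\pm)\bm1$. Hence $\pm(v-U^\pm)\le2q\vp\bm1$ in $G$. This proves the lemma with $2q\vp$ in place of $\vp$.
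\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}] We proceed in four steps.

\step{Step 1: existence and uniqueness.}
The function $\cN[\chi u]$ is supported in $\ov{B_{L+1}}$. By \eqref{tails} and parabolic estimates it is $O(e^{\gamma t})$. Let $v^s$ be the solution in $\Omega'$ with $v^s(s,\cdot)=\chi u(s,\cdot)$. Lemma \ref{past} with $U=\chi u$ gives $|v^s-\chi u|\le Ce^{\gamma t}$ for $s\le t\le T$. Along a sequence $s\to-\infty$, the functions $v^s$ converge to an entire solution $v$ in $\Omega'$ with
\begin{equation}\label{vu}
|v-\chi u|\le Ce^{\gamma t}.
\end{equation}
By \eqref{order}, $v$ is the only entire solution in $\Omega'$ such that $v-\chi u\to\bm0$ uniformly as $t\to-\infty$.

\step{Step 2: spatial localization.}
By \eqref{vu}, Lemma \ref{past} with $U=v$, and Gronwall's inequality on $[T,0]$, we have $|v^s-v|\le Ce^{\gamma s}$ for $s\le t\le0$. By \eqref{crude}, $|v^s-u|\le Ce^{C_1(t-s)-|x|}$. Choose $s=-|x|/(2C_1)$, and use \eqref{vu} when $t\le s$. This gives $|u-v|\le Ce^{-\gamma|x|}$ for $t\le0$, with a smaller $\gamma$. Combining this with \eqref{vu}, and with \eqref{crude} for $r=|x|/2$, we obtain for $|x|\ge L$
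\begin{equation}\label{local}
|u-v|\le Ce^{-\gamma(|t|+|x|)}\ \text{ if }t\le0,\qquad|u-v|\le Ce^{C_1t-\gamma|x|}\ \text{ if }t\ge0.
\end{equation}

\step{Step 3: the bijection.}
We check that $v$ is a front with arrival time $\tau$. Given $\vp$, take $R,t_0,\sigma$ from Lemma \ref{trap}. Since $|\ell|\to\infty$ forces $|t|+|x|\to\infty$, the limits in Definition \ref{d2} hold in $\{t\le t_0\}$ by \eqref{vu} and \eqref{local}. In $\{t\ge t_0,\ |x|\ge R\}$ they hold up to an error $\vp$ by Lemma \ref{trap}. The region $\{t\ge t_0,\ |x|\le R\}$ matters only if $\Omega'=\R^N$, and then $v\to\bm1$ there by Lemma \ref{seed}.

The relation between the fronts $u$ and $v$ is symmetric, and each determines the other by Step 1. Taking one of the two domains equal to $\R^N$, we obtain the map $V\mapsto u_V$ and its inverse.

\step{Step 4: the limit as $t\to+\infty$.}
The front $u_V$ increases to a steady state $u_\infty$, which solves \eqref{stat} by \eqref{tails}. Let $p$ be any solution of \eqref{stat}. Since $u_V\to\bm0$ locally uniformly as $t\to-\infty$, we have $(u_V-p)_+\to\bm0$ uniformly. By \eqref{order}, $u_V\le p$. Hence $u_\infty\le p$.
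\end{proof}

It follows that $u_V\to\bm0$ as $\ell\to-\infty$ and $u_V-u_\infty\to\bm0$ as $\ell\to+\infty$, uniformly. By Lemma \ref{cone}, $V$ tends to $\bm0$ only if $\ell\to-\infty$, and to $\bm1$ only if $\ell\to+\infty$. If $V$ is a transition front, then (b) shows that the distances to $\Gamma_t$ and to $\Gamma_t\cap\Omega$ differ by a bounded amount. So $u_V$ is then a transition front connecting $\bm0$ and $u_\infty$.

\section{Linearization around a front}\label{s4}
Throughout this section $V$ is a front in $\R^N$. Our goals are Propositions \ref{speed} and \ref{escape}. By Lemma \ref{cone}, we may change $\tau$ by a bounded amount so that $V_1(\tau(x),x)=1/2$. Then $|\nabla\tau|\le1/c$.

\subsection{A Markov process and its drift}
Let $S(t,s)$, $t\ge s$, be the solution operator of $\cL_Vw=\bm0$ on Borel functions of at most exponential growth. It is given by nonnegative kernels. Put $h=V_t$. By \eqref{tails} and parabolic estimates, $|h|\le Ce^{-\gamma|\ell|}$. We have
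\begin{align}
S(t,s)\bm1&\le C\big(h(t,\cdot)+e^{-\eta(t-s)}\bm1\big),\label{S1}\\
S(t,s)\big[e^{|\cdot-x|}\bm1\big](x)&\le Ce^{C(t-s)}\bm1,\label{S2}\\
(S(t,s)w)_i&\ge e^{-\Lambda(t-s)}e^{(t-s)D_i\Delta}w_i\qquad\text{for }w\ge\bm0.\label{S3}
\end{align}
To prove \eqref{S1}, note that $h\ge\kappa\vartheta(V)\bm1$. By \eqref{LQ}, the function
\[
e^{-\eta(t-s)}Q(V)+A(\kappa\eta)^{-1}\big(1-e^{-\eta(t-s)}\big)h
\]
is then a supersolution. For \eqref{S2} use the supersolution $e^{\langle\cdot-x\rangle+C(t-s)}\bm1$. The bound \eqref{S3} follows from (H2).

We regard vector functions as scalar functions of $z=(t,x,i)\in\R\times\R^N\times\{1,\dots,m\}$. Since $h$ is a positive solution of $\cL_Vh=\bm0$, the formula
\[
\E_z[\phi(Z_s)]=\frac{\big(S(t,t-s)[(\phi h)(t-s,\cdot)]\big)_i(x)}{h_i(t,x)}
\]
defines a Markov process $Z_s=(t-s,X_s,I_s)$, $s\ge0$, started at $z$. Only its finite-dimensional distributions will be used. Set
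\[
P(z)=\frac{\nabla V_i(t,x)}{\p_tV_i(t,x)},\qquad P_s=P(Z_s).
\]
Lemma \ref{cone} gives $|P|\le1/c$. Write $x\wedge a=(x_ja_l-x_la_j)_{j,l}$. The functions $\p_{x_j}V$ and $x_j\p_{x_l}V-x_l\p_{x_j}V$ solve the linearized system. Therefore
\begin{equation}\label{mart}
P_s\ \text{ and }\ (X_s-X_0)\wedge P_s\ \text{ are martingales.}
\end{equation}

Let $\cS_M=\{z:|\ell(t,x)|\le M\}$ and $z\in\cS_M$. By \eqref{S1} and Lemma \ref{cone}, $\E_z[1/h(Z_s)]\le C_M$ for all $s\ge0$. By \eqref{S2} and the Markov property, it follows that $\E_ze^{|X_{s+n}-X_s|}\le C_Me^{Cn}$. Markov's and Jensen's inequalities now give, for $s\ge0$ and $n\ge1$,
\begin{equation}\label{tight}
\PP_z(Z_s\notin\cS_{M'})\le C_Me^{-\gamma M'},\qquad\E_z|X_{s+n}-X_s|^2\le C_Mn^2.
\end{equation}

The next lemma computes the drift at places where $P_s$ hardly moves.

\begin{lem}\label{drift}
For all $M,\vp>0$ there are integers $n'\ge n\ge1$ and a number $\delta>0$ such that
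\[
z\in\cS_M,\quad\E_z|P_{n'}-P_0|^2\le\delta\quad\Longrightarrow\quad\big|\E_z(X_n-X_0)-c^2nP(z)\big|\le\vp n.
\]
\end{lem}
\begin{proof}
The integer $n$ will be chosen in Step 3, in terms of $V$, $M$ and $\vp$ only. If no pair $(n',\delta)$ works for it, then there are points $z_k=(t_k,x_k,i)\in\cS_M$ which violate the conclusion and satisfy $\E_{z_k}|P_k-P_0|^2\to0$. Passing to a subsequence, we may assume that $i$ is fixed, that $P(z_k)\to a$, and that $V(t_k+\cdot,x_k+\cdot)$ converges to a front $\tilde V$.

\step{Step 1: the component $\tilde V_i$ is planar for $t\le0$.}
By \eqref{mart}, $\E_{z_k}|P_s-P_0|^2\to0$ for each $s>0$. By \eqref{S3},
\[
e^{-\Lambda s}\,e^{sD_i\Delta}\big|\nabla V_i-P(z_k)\p_tV_i\big|(t_k-s,\cdot)(x_k)\le h(z_k)\,\E_{z_k}|P_s-P_0|\to0.
\]
Hence $\nabla\tilde V_i=a\,\p_t\tilde V_i$ for $t\le0$. The function $\tilde V_i(t,\cdot)$ is less than $1$ and has supremum $1$, so $a\ne0$. Thus $\tilde V_i=\psi(t+a\cdot x)$ for $t\le0$, where $\psi$ increases from $0$ to $1$.

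\step{Step 2: $|a|=1/c$.}
Otherwise we can choose $c'$ with $c<c'<1/|a|$. Let $\vp'>0$ be small. If one component of $\tilde V$ is sufficiently small, then all components are small, by Lemma \ref{cone}. So there is $b$ such that $|\tilde V|\le\vp'$ when $t\le0$ and $t+a\cdot x\le-b$. Take $b'$ with $|\bm1-\Phi(b')|\le\vp'$, and let
\[
U=\Phi\big(|a|^{-1}(a\cdot x-T+b)+c'(t+T)+b'\big).
\]
Then $\tilde V\le U+\vp'\bm1$ at $t=-T$. Since $\cN[U]=(c'-c)\Phi'$, \eqref{crit} holds with $g=\vp'$. Hence $\tilde V(0,\cdot)\le U(0,\cdot)+q\vp'\bm1$. Letting $T\to\infty$ we get $|\tilde V(0,\cdot)|\le q\vp'$, a contradiction.

\step{Step 3: the drift in the direction $a$.}
Let $\zeta=a\cdot(X_n-X_0)-n$ and $\vp'>0$. By \eqref{tight}, there are $M'\ge M$ and $r$, independent of $n$ and $k$, such that the event
\[
E=\{Z_n\in\cS_{M'},\ |X_n-X_0|\le rn\}
\]
has probability at least $1-\vp'^2$. By Lemma \ref{cone} there are $\kappa,\kappa'>0$, depending only on $V$ and $M'$, with the following properties: $2\kappa\le V_i\le1-2\kappa$ on $\{|\ell|\le M'\}$, and $\p_tV_i\ge\kappa'$ wherever $\kappa/2\le V_i\le1-\kappa/2$. Hence $\psi'\ge\kappa'$ wherever $\kappa\le\psi\le1-\kappa$.

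For large $k$, locally uniform convergence shows that $\psi(0)$ and $\psi(\zeta)$ lie in $[\kappa,1-\kappa]$ on $E$. So $|\zeta|\le1/\kappa'$ on $E$. By \eqref{tight} and the Cauchy-Schwarz inequality,
\[
\E_{z_k}|\zeta|\le1/\kappa'+C_M\vp'n.
\]
We choose first $\vp'$ and then $n$ so that the right-hand side is at most $\vp n/(2c)$.

\step{Step 4: the drift orthogonal to $a$.}
By \eqref{mart} and \eqref{tight},
\[
\E_{z_k}(X_n-X_0)\wedge a=\E_{z_k}\big[(X_n-X_0)\wedge(a-P_n)\big]\to0.
\]
Since $|a|=1/c$, we obtain $\E_{z_k}(X_n-X_0)=c^2(n+\E_{z_k}\zeta)\,a+o(1)$. By Step 3, $z_k$ satisfies the conclusion for large $k$. This is a contradiction.
\end{proof}

A bounded martingale hardly moves most of the time. This leads to a law of large numbers.

\begin{lem}\label{lln}
For every $M$,
\[
\sup_{z\in\cS_M}\ \frac1k\,\E_z\Big|X_k-X_0-c^2\sum_{l=0}^{k-1}P_l\Big|\to0\quad\text{as }k\to\infty.
\]
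\end{lem}
\begin{proof}
Fix $\vp>0$. By \eqref{tight}, choose $M'$ with $\PP_z(Z_s\notin\cS_{M'})\le\vp^2$ for all $s$ and all $z\in\cS_M$. Let $n,n',\delta$ be given by Lemma \ref{drift} for $M'$ and $\vp$. Let $\mathcal F_j$ be generated by $Z_0,Z_1,\dots,Z_{jn}$, and set
\[
Y_j=X_{(j+1)n}-X_{jn}-c^2\sum_{l=jn}^{(j+1)n-1}P_l,\qquad\ov Y_j=\E_z[Y_j\mid\mathcal F_j]=\E_{Z_{jn}}(X_n-X_0)-c^2nP_{jn}.
\]
Both variables have $L^2$ norm at most $C_Mn$. Let $E_j$ be the event $\E_z[\,|P_{jn+n'}-P_{jn}|^2\mid\mathcal F_j]>\delta$. Martingale increments are orthogonal, so
\[
\delta\sum_j\PP_z(E_j)\le n'\sum_l\E_z|P_{l+1}-P_l|^2\le n'/c^2.
\]
If $Z_{jn}\in\cS_{M'}$ and $E_j$ does not occur, then $|\ov Y_j|\le\vp n$. Therefore
\[
\E_z|\ov Y_j|\le\vp n+C_Mn\big(\vp+\PP_z(E_j)^{1/2}\big).
\]
The variables $Y_j-\ov Y_j$ are orthogonal as well. Summing over $j<J$ and using the Cauchy-Schwarz inequality, we get
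\[
\E_z\Big|\sum_{j<J}Y_j\Big|\le C_M\vp nJ+C_Mn\big(1+(n'/\delta)^{1/2}\big)J^{1/2}.
\]
Take $J=\lfloor k/n\rfloor$; the remaining steps contribute at most $C_Mn$. Let $k\to\infty$ and then $\vp\to0$.
\end{proof}

\subsection{The speed of perturbations and the speed of the front}

\begin{prop}\label{speed}
Let $c'>c$. There are arbitrarily small $k>0$ for which a constant $C$ exists with
\[
S(t,s)\big[e^{k|\cdot-x|}\bm1\big](x)\le Ce^{kc'(t-s)}\bm1\quad\text{for all }t\ge s,\ x\in\R^N.
\]
\end{prop}
\begin{proof}
Fix $c<c_0<c_1<c'$. Let $\iota_r$ be the indicator function of $\{y:|y-x|>r\}$.

\step{Step 1: we show that $\theta_n:=\sup_{t,x}|S(t,t-n)[\iota_{c_1n}\bm1](x)|\to0$.}
Fix an integer $j$ and let $n>j$. Use \eqref{S1} at distance more than $c_0n$ from $x$, and \eqref{S2} elsewhere. This gives
\[
S(t-n+j,t-n)[\iota_{c_1n}\bm1]\le C\iota_{c_0n}h+C\big(e^{-\eta j}+e^{Cj-(c_1-c_0)n}\big)\bm1.
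\]
Now apply $S(t,t-n+j)$. At a point $z\in\cS_M$, the first term contributes $Ch(z)\PP_z(|X_{n-j}-X_0|>c_0n)$. Since $c^2|P_l|\le c$, this tends to $0$ uniformly by Lemma \ref{lln}. At a point $z\notin\cS_M$, \eqref{S1} bounds $S(t,t-n)\bm1$ by $C(e^{-\gamma M}+e^{-\eta n})$. Hence $\limsup\theta_n\le C(e^{-\eta j}+e^{-\gamma M})$, where $j$ and $M$ are arbitrary.

\step{Step 2: exponential moments.}
The quantity $\mu(n,k)=\sup_{t,x}|S(t,t-n)[e^{k|\cdot-x|}\bm1](x)|$ is submultiplicative in $n$. Let $b>0$ and $n\ge2b$. By H\"older's inequality, \eqref{S1} and \eqref{S2},
\[
\mu(n,2b/n)\le\mu(n,0)^{1-2b/n}\mu(n,1)^{2b/n}\le C_b.
\]
Splitting at distance $c_1n$ from $x$, we obtain $\mu(n,b/n)\le Ce^{bc_1}+(C_b\theta_n)^{1/2}$, where $C$ does not depend on $b$. Choose $b$ with $Ce^{bc_1}+1\le e^{bc'}$. For every large $n$, the number $k=b/n$ then satisfies $\mu(n,k)\le e^{kc'n}$. Iterate this bound, and use \eqref{S2} for the remaining time.
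\end{proof}

The next result is related to the blow-down analysis of \cite{Wk} for scalar equations.

\begin{prop}\label{escape}
If $V$ is not planar, then there are $c_V>c$ and $C$ such that $\tau(x)\le|x|/c_V+C$ for all $x\in\R^N$.
\end{prop}
\begin{proof}
Let $\Sigma$ be the set of unit vectors $e$ such that $c\,\tau(re)/r\to-1$ as $r\to+\infty$. Start the process at an arbitrary point $z$. The martingale $P_n$ converges almost surely to a limit $P_\infty$, and $X_n/n\to c^2P_\infty$ in probability by Lemma \ref{lln}. By \eqref{tight}, $\tau(X_n)/n\to-1$ in probability. As $\tau$ is Lipschitz, $\tau(c^2nP_\infty)/n\to-1$ in probability.

Let $a$ belong to the support of the law of $P_\infty$. For every $\vp>0$ and all large $n$, the events $\{|P_\infty-a|<\vp\}$ and $\{|\tau(c^2nP_\infty)/n+1|<\vp\}$ intersect. Therefore $\tau(c^2na)/n\to-1$. Since $|\nabla\tau|\le1/c$ and $|a|\le1/c$, this forces $|a|=1/c$ and $ca\in\Sigma$. Thus $cP_\infty\in\Sigma$ almost surely.

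If $\Sigma$ were a single vector $e$, then $P(z)=\E_zP_\infty=e/c$ for every $z$, and $V$ would be planar. So $\Sigma$ contains two different vectors $e$ and $e'$. For $\lambda>0$ and $r=\lambda|x|$,
\[
c\,\tau(x)\le c\,\tau(re)+|x-re|\le-e\cdot x+\frac{|x|}{2\lambda}+o(|x|).
\]
As $\lambda$ is arbitrary, $c\,\tau(x)\le-e\cdot x+o(|x|)$. The same holds for $e'$. Taking the average gives $c\,\tau(x)\le\frac12|e+e'|\,|x|+o(|x|)$, and $\frac12|e+e'|<1$.
\end{proof}

\section{Large time behavior without complete propagation}\label{s5}
We deduce Theorem \ref{t2} from a statement that involves no boundary condition.

\begin{prop}\label{cauchy}
Let $V$ be a front in $\R^N$. Let $u$ solve the differential equations for $t\ge0$, $|x|\ge L$, and assume that $u(0,x)-V(0,x)$ decays exponentially as $|x|\to\infty$. Then $|u-V|\le C(e^{-\gamma|x|}+\rho(t))$ for $t\ge1$, $|x|\ge L$, with $\rho$ as in Theorem \ref{t2}.
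\end{prop}

Fix a sign. For $\sigma\ge0$ define the one-sided error
\[
w_\sigma(t,x)=\big(\pm(u(t,x)-V(t\pm\sigma,x))\big)_+.
\]
Since $V_t\ge\bm0$, \eqref{crude} gives $k_0>0$ such that
\begin{equation}\label{wloc}
|w_\sigma|\le|u-V|\le Ce^{C_1t-k_0|x|}.
\end{equation}
If $V$ is not planar, let $\mathcal E(t,x)=e^{-\gamma|x|}+e^{-\gamma t}$. If $V$ is planar, we rotate the coordinates so that $V$ depends on $x_1+ct$, write $x=(x_1,y)$, and let
\[
\mathcal E(t,x)=e^{-\gamma|x|}+t^{-\alpha}(1+|y|^2/t)^{1-N}.
\]

\begin{lem}\label{key}
There is $\vp_*>0$, independent of $\sigma$, with the following property. If $|w_\sigma|\le\vp_*$ in some region $\{t\ge t_0,\ |x|\ge R\}$, then $|w_\sigma|\le C\mathcal E$ for $t\ge1$, $|x|\ge L$, with some $C,\gamma>0$.
\end{lem}

By \eqref{wloc}, it suffices to prove the bound for large $t$ and large $|x|$. So we are free to increase $t_0$ and $R$.

\subsection{Nonplanar fronts}
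\begin{proof}[Proof of Lemma \ref{key} when $V$ is not planar]
Let $c_V$ be given by Proposition \ref{escape}, and fix $c<c_1<c_2<c_3<c_V$. Take $k\le k_0$ and a constant $C_*$ from Proposition \ref{speed} with $c'=c_1$. They serve equally for $U=V(\cdot\pm\sigma,\cdot)$. Choose $\vp_*\le\delta_0/2$ with $C_*\omega(\vp_*)\le k(c_2-c_1)$.

\step{Step 1: the region $|x|\ge c_3t$.}
Let $t\ge t_0$ and $|x|\ge R$. Where the $i$-th component of $w_\sigma$ is positive, (H2) gives
\[
\pm\big(F_i(u)-F_i(U)\big)\le\pm\big(F_i(U\pm w_\sigma)-F_i(U)\big)\le(F'(U)w_\sigma)_i+\omega(\vp_*)|w_\sigma|.
\]
Where it vanishes, $(F'(U)w_\sigma)_i\ge0$. Let $w=\tilde\chi w_\sigma$, where the cutoff $\tilde\chi$ vanishes in $B_{R+1}$ and equals $1$ outside $B_{R+2}$. By Kato's inequality and interior gradient estimates,
\[
\cL_Uw\le\big(\omega(\vp_*)|w|+Ce^{-k|x|}\big)\bm1\quad\text{in }(t_0,\infty)\times\R^N
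\]
in the sense of distributions. The function $\mathsf m(t)=\sup_xe^{k|x|}|w(t,x)|$ is locally bounded by \eqref{wloc}. Duhamel's formula and Proposition \ref{speed} give
\[
\mathsf m(t)\le C_*e^{kc_1(t-t_0)}\mathsf m(t_0)+C_*\int_{t_0}^te^{kc_1(t-s)}\big(\omega(\vp_*)\mathsf m(s)+C\big)\,ds.
\]
By Gronwall's inequality, $\mathsf m(t)\le Ce^{kc_2t}$. Hence $|w|\le Ce^{-k(c_3-c_2)t}$ for $|x|\ge c_3t$.

\step{Step 2: the region $|x|\le c_3t$.}
Proposition \ref{escape} gives $\ell\ge t-|x|/c_V-C$. For the sign $+$, \eqref{tails} yields $|w_\sigma|\le|\bm1-U|\le Ce^{-\gamma t}$ when $|x|\le c_3t$.

For the sign $-$, we have $|\bm1-u|\le|\bm1-U|+\vp_*\le\delta_0$ in the set
\[
\{t\ge t_0,\ |x|\ge R,\ t-|x|/c_V\ge C\}
\]
if $C$ is large. At a point with $|x|\le c_3t$, we can therefore use Lemma \ref{decay} with radius $\min(|x|-R,\,bt-C)$, for some $b>0$. We obtain $|w_\sigma|\le|\bm1-u|\le C\mathcal E$.
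\end{proof}

\subsection{Planar fronts}
By Lemma \ref{cone}, the profile of a planar front satisfies (H4). We may therefore write $V(t\pm\sigma,x)=\Phi(\xi)$ with $\xi=x_1+ct$. Changing $\sigma$ only translates $\Phi$. Put
\[
\cM\Psi=c\Psi'-D\Psi''-F'(\Phi)\Psi.
\]
The next lemma provides the effective transverse diffusion coefficient.

\begin{lem}\label{corr}
If $F'(\Phi(\xi_0))$ is irreducible for some $\xi_0$, then there are $d>0$ and a function $\Psi$, bounded together with $\Psi'$ and $\Psi''$, such that $\cM\Psi=(D-d)\Phi'$.
\end{lem}
\begin{proof}
Consider $\cM$ as a map from $C^2_0(\R,\R^m)$ to $C_0(\R,\R^m)$. Let $\tilde\vartheta\ge\vartheta(\Phi)$ be continuous with compact support. By \eqref{LQ}, $(\cM+A\tilde\vartheta)Q(\Phi)\ge3\eta\bm1$. So $\cM+A\tilde\vartheta$ is invertible, by the maximum principle and the method of continuity. Its compact perturbation $\cM$ is a Fredholm operator of index $0$.

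Let $\cM\Psi=\bm0$. Let $\lambda$ be the least number such that $z=\lambda\Phi'-\Psi\ge\bm0$ on a compact interval containing the support of $\tilde\vartheta$. By \eqref{stable} and the maximum principle, $z\ge\bm0$ on $\R$. Some component $z_i$ has a zero, so it vanishes identically. The $i$-th equation then shows that $z_j(\xi_0)=0$, and hence $z_j\equiv0$, whenever $\p F_i/\p u_j(\Phi(\xi_0))>0$. By irreducibility $z\equiv\bm0$. Thus the kernel of $\cM$ is $\R\Phi'$, and its range has codimension one.

No bounded $\Psi$ satisfies $\cM\Psi\ge\vp\Phi'$ with $\vp>0$. Otherwise $\Psi(\xi)-\vp t\Phi'(\xi)$ would be a supersolution of the linearized system, and so it would be bounded below for $t\ge0$ by \eqref{S1}. In particular, $\Phi'$ is not in the range. Hence $(D-d)\Phi'$ is in the range for some $d$, and the same observation gives $d\ge\underline D$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key} when $V$ is planar]
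As in \cite{BHM,YS1}, we shift the front by a function that spreads like a heat kernel. We treat both exponents in Theorem \ref{t2}(ii) together. In the general case let $d_i=D_i$, $\Psi=\bm0$ and $\beta=1$. In the irreducible case let $d_i=d$ and $\Psi$ be as in Lemma \ref{corr}, and let $\beta\le1$ be a H\"older exponent of $F'$. In both cases
\[
\alpha=\frac{(N-1)\min_id_i}{2d_+},\qquad\text{where }d_+=\max_id_i.
\]

\step{Step 1: the transverse profile.}
Let $\theta=\min(\alpha/2,\beta/4)$. For $s\ge1$ and $y\in\R^{N-1}$ set
\[
G=s^{-\alpha}e^{-|y|^2/(4d_+s)},\qquad J=s^{-\alpha-\theta}(1+|y|^2/s)^{1-N},\qquad\phi=(2-s^{-\theta})G+aJ.
\]
A direct computation gives $G_s-d_i\Delta G\ge0$. The quotient $s(J_s-d_i\Delta J)/J$ is a bounded function of $|y|^2/s$, and it tends to $N-1-\alpha-\theta>0$ at infinity. Where $|y|^2/s$ is bounded, $J\le Cs^{-\theta}G$. So, for small $a>0$ and for $2j+l\le4$,
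\begin{equation}\label{phi}
\phi_s-d_i\Delta\phi\ge\kappa s^{-1-\theta}\phi,\qquad
|\p_s^j\nabla^l\phi|\le Cs^{\theta-j-l/2}J\le Cs^{-j-l/2}\min(s^\theta\phi,s^{-\alpha}).
\end{equation}

\step{Step 2: the barrier.}
Fix $b_1\ge1$ with $b_1\phi(1,y)\ge2$ for $|y|\le1$. Fix a small $\gamma$ and let $\gamma_1=\gamma c/4$. The parameters $b$, $\vp_*$ and $T\ge1$ will be chosen in this order, with $b\vp_*\le1$. For $t\ge t_0$ and $|x|\ge R$ define
\begin{gather*}
s=1+(t-t_0)/T,\qquad\varphi=\phi(s,y/\sqrt T),\qquad\lambda=T^{-1}s^{-1-\theta}+e^{-\gamma_1(t-t_0)},\\
H=b\vp_*\big(2-e^{-\gamma_1(t-t_0)}\big)\varphi,\qquad g=b_1\vp_*\lambda\varphi+2\vp_*e^{-\gamma(|x|-R)},\\
U=\Phi(\xi\pm H),\qquad W_1=\Psi(\xi\pm H)\Delta H,\qquad W=gQ(U)+W_1.
\end{gather*}
By \eqref{phi}, $g$ is admissible when $\vp_*$ is small and $T$ is large. Moreover $H_t-d_i\Delta H\ge\kappa b\vp_*\lambda\varphi$. From the equation for $\Psi$ we get
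\[
\big(\pm\cN[U]+\cL_UW_1\big)_i=(H_t-d_i\Delta H)\Phi_i'\mp D_i\Phi_i''|\nabla H|^2+\mathcal R_i,
\]
where
\[
|\mathcal R|\le C\big(|\Delta H_t|+|\Delta^2H|+|\nabla H||\nabla\Delta H|+|\Delta H|(|H_t|+|\Delta H|+|\nabla H|^2)\big).
\]
We use \eqref{phi} together with the inequalities $2\theta\le\alpha$, $3\theta\le1$ and $(1-\theta)(1+\beta)\ge1+\theta$. They give, respectively,
\[
|\nabla H|^2\le C(b\vp_*)^2\lambda\varphi,\qquad|\mathcal R|\le Cb\vp_*T^{-1}\lambda\varphi,\qquad\omega(2|W_1|)|W_1|\le Cb\vp_*T^{-\beta}\lambda\varphi.
\]
Also $\omega(|W|)|W|\le2\omega(2|W_1|)|W_1|+\eta g$. With \eqref{LQ}, we conclude that, if $b^2\vp_*$ and $bT^{-\beta}$ are small,
\begin{equation}\label{final}
\pm\cN[U]+\cL_UW-\omega(|W|)|W|\bm1\ge\kappa b\vp_*\lambda\varphi\,\Phi'(\xi\pm H)-Ag\vartheta(U)\bm1.
\end{equation}

Where $\vartheta(U)=1$ we have $|x_1|\ge ct-C$. After increasing $t_0$, at such points
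\[
e^{-\gamma(|x|-R)}\le e^{-2\gamma_1(t-t_0)-\gamma|y|/2}.
\]
On the other hand, $\varphi\ge a(1+t-t_0)^{-\alpha-\theta}(1+|y|^2)^{1-N}$. Therefore $g\vartheta(U)\le b_2\vp_*\lambda\varphi\,\vartheta(U)$, where $b_2$ is independent of $b$, $\vp_*$, $T$, $R$, $t_0$ and $\sigma$. Choose $b$ such that $\kappa b\Phi'\ge Ab_2\vartheta(\Phi)\bm1$. Then the right-hand side of \eqref{final} is nonnegative. Next choose $\vp_*$ small. Neither choice depends on $\sigma$, and \eqref{crit0} holds for all large $T$.

\step{Step 3: comparison.}
For large $T$, we have $|w_\sigma|\le g/2$ on the parabolic boundary of $\{t>t_0,\ |x|>R\}$. Indeed, $g\ge2\vp_*$ if $|x|=R$, or if $t=t_0$ and $|y|\le\sqrt T$. For $t=t_0$ and $|y|\ge\sqrt T$, compare \eqref{wloc} with the polynomial lower bound for $\varphi$. Since $|W_1|\le Cb\vp_*T^{-1}\varphi$, we also have $|W_1|\le g/2$ on the parabolic boundary. As $H\ge0$, it follows that $\pm(u-U)\le w_\sigma\le W$ there. Lemma \ref{comp} now gives
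\[
|w_\sigma|\le CH+|W|\le C\big(\varphi+e^{-\gamma|x|}\big)\le C\mathcal E.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{t2}}
\begin{proof}[Proof of Proposition \ref{cauchy}]
By Lemma \ref{trap}, applied to the front $V$, the hypothesis of Lemma \ref{key} holds for some $\sigma$. Whenever it holds for a value $\sigma$, the conclusion of that lemma gives $|w_\sigma|\le\vp_*/2$ for large $t$ and $|x|$. The hypothesis then holds for
\[
\max\big(\sigma-\vp_*/(2\sup|V_t|),\,0\big).
\]
After finitely many steps we reach $\sigma=0$. Using both signs, we obtain
\begin{equation}\label{pointwise}
|u-V|\le C\mathcal E\quad\text{for }t\ge1,\ |x|\ge L.\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
By \eqref{local}, Proposition \ref{cauchy} applies to $u_V$ and gives \eqref{rate}. The limit \eqref{lim2} follows from \eqref{rate} for large $t$, and from \eqref{local} for the other times. For bounded $x$, \eqref{lim1} holds because $u_V\to u_\infty$ and $V\to\bm1$. For large $|x|$, it follows from \eqref{lim2} and $u_\infty(x)\to\bm1$.

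Finally, let $u_\infty\equiv\bm1$. Then $u_V\to\bm1$ uniformly as $\ell\to+\infty$, and Lemma \ref{decay} gives $|\bm1-u_V|+|\bm1-V|\le Ce^{-\gamma\ell}$. For small $b>0$, this is exponentially small in $t$ when $|x|\le bt$. When $|x|\ge bt$, we have $e^{-\gamma|x|}\le e^{-\gamma bt}$ in \eqref{rate}.
\end{proof}

\subsection{Proof of Theorem \ref{t3}}
We use a flux identity with the exponential weight familiar from the variational theory of scalar fronts \cite{FM,LMN}. After a scaling and a rotation, $D=1$ and $V=\Phi(\xi)$ with $\xi=x_1+ct$. Write $u=u_V$ and $e_1=(1,0,\dots,0)$.

\step{Step 1: decay ahead of the front.}
Choose $\mu>c$ with $\mu^2-c\mu\le\eta$. Let $\phi_0$ be the decaying solution of $\Delta\phi_0=\mu^2\phi_0$ in $\Omega$ with $\nu\cdot\nabla\phi_0=\mu e^{\mu L}$ on $\p\Omega$. Then $0<\phi_0\le Ce^{-\mu|x|}\le Ce^{\mu x_1}$. In a region $\{\xi\le-M\}$ we have $u_t-\Delta u\le-4\eta u$. Compare $u$ there with
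\[
Ce^{\mu ct}(e^{\mu x_1}+\phi_0)+e^{-\eta(t-s)}
\]
for $t\ge s$, and let $s\to-\infty$. This gives $u\le Ce^{\mu\xi}$. By parabolic estimates, $u$, $u_t$, $\nabla u$, $\nabla^2u$ and $\nabla u_t$ are bounded by $C\min(1,e^{\mu\xi})$. The same holds for $V$.

\step{Step 2: the identity.}
Define $\Pi$ on $(0,1)$ by $\Pi(\Phi)=\Phi'$. Then $F=c\Pi-\Pi\Pi'$, and $\Pi(u)\le Cu$ by the Harnack inequality. Let
\[
\mathcal J_u(x)=\int_\R e^{-c\xi}\,u_t\nabla u\,dt.
\]
By the equation for $u$,
\[
{\rm div}(u_t\nabla u)=u_t^2-c\Pi(u)u_t+\tfrac12\p_t\big(|\nabla u|^2+\Pi(u)^2\big).
\]
Step 1 justifies an integration by parts in $t$, which yields
\[
{\rm div}\,\mathcal J_u=\frac12\int_\R e^{-c\xi}\Big(|c\nabla u-u_te_1|^2+\big(u_t-c\Pi(u)\big)^2\Big)dt\ge0.
\]
At a point of $\p K$ where $\nu=e_1$, we have $u_{x_1}=0$ and $u_t>0$. So the divergence is not identically zero. Since $\mathcal J_u\cdot\nu=0$ on $\p K$, the flux of $\mathcal J_u$ through $\p B_R$ is bounded below by a positive constant for large $R$. The field $\mathcal J_V$ is constant, so its flux is zero.

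\step{Step 3: conclusion.}
Write $u_t\nabla u-V_t\nabla V=u_t\nabla(u-V)+(u-V)_t\nabla V$, and integrate the last term by parts. For some $\vp>0$ we get
\[
|\mathcal J_u-\mathcal J_V|(x)\le C\int_\R e^{-\vp|\xi|}\big(|u-V|+|\nabla(u-V)|\big)\,dt.
\]
By parabolic estimates, the bounds for $u-V$ carry over to its gradient. Let $|x|=R$ and let $b>0$ be small. By \eqref{local}, the times $t\le bR$ contribute an amount that is exponentially small in $R$. Because of the weight, so do the times $t\ge2R/c$, and all times $t\ge bR$ when $x_1\ge-cbR/2$. On the remaining cap of $\p B_R$, the surface measure is at most $C\,dy$.

Suppose that \eqref{rate} holds with $\rho(t)=o(t^{-(N-1)/2})$. Together with \eqref{pointwise}, this bounds the flux of $\mathcal J_u-\mathcal J_V$ by
\[
o(1)+C\int_{\R^{N-1}}R^{-(N-1)/2}\min\big(o(1),(1+|y|^2/R)^{1-N}\big)\,dy.
\]
This tends to $0$ as $R\to\infty$, which contradicts Step 2. \qed

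\section{Application}\label{s6}
Consider the Lotka-Volterra competition-diffusion system
\begin{equation}\label{lv}
\begin{cases}
\p_tv_1=\Delta v_1+v_1(1-v_1-k_1v_2)&\text{in }\R\times\Omega,\\
\p_tv_2=d\Delta v_2+rv_2(1-v_2-k_2v_1)&\text{in }\R\times\Omega,\\
\nu\cdot\nabla v_1=\nu\cdot\nabla v_2=0&\text{on }\R\times\p\Omega,
\end{cases}
\end{equation}
with $d,r>0$ and $k_1,k_2>1$. In the variables $u=(v_1,1-v_2)$ it takes the form \eqref{eq}, with
\[
F(u)=\big(u_1(1-k_1-u_1+k_1u_2),\ r(1-u_2)(k_2u_1-u_2)\big),
\]
and (H1)--(H3) hold. By \cite{Kan} there is a strictly monotone planar front connecting the two stable states. We assume that its speed is not zero. After exchanging the species and rescaling if necessary, the speed is positive and (H4) holds. The off-diagonal entries $k_1u_1$ and $rk_2(1-u_2)$ of $F'$ are positive in the open square, so $F'$ is irreducible along every front.

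Theorems \ref{t1} and \ref{t2} therefore apply in every dimension $N\ge2$ and to every obstacle. The fronts of \eqref{lv} correspond one-to-one to those of the whole space, and they all leave behind the same steady state. Far behind the obstacle, a planar front is recovered with an error $O(t^{-(N-1)/2})$. Every other front is recovered exponentially fast. This includes the V-shaped fronts of \cite{Wz} and the fronts with changing shape of \cite{SW}.

If $K$ is star-shaped, or directionally convex with respect to a hyperplane, then $u_\infty\equiv\bm1$ by \cite[Theorem 1.5]{YS1}. For such obstacles, these rates hold uniformly in $\ov\Omega$.

\end{document}
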